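\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Limits of Dirichlet and obstacle problems\\ for the area functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

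\begin{document}

\maketitle

\begin{abstract}
We determine all $\Gamma$-limits of Dirichlet problems in varying domains for the area functional and for the total variation. For the Dirichlet integral, a theorem of Dal Maso and Mosco says that the limit may contain any measure which vanishes on sets of capacity zero. We show that under linear growth the measures which occur are exactly the Borel measures dominated by the De Giorgi measure. In particular, a hypersurface can carry density at most $2$. We also characterize the limits of one-sided obstacle problems, for arbitrary obstacles that stay away from the boundary. This completes a representation theorem of Carriero, Dal Maso, Leaci and Pascali. Every limit can be produced by finite unions of balls.
\end{abstract}

\textbf{Keywords:} $\Gamma$-convergence, perforated domains, obstacle problems, functions of bounded variation, capacity, De Giorgi measure

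\textbf{Mathematics subject classification 2020:} 49J45, 49Q05, 35B27, 26B30, 28A12

\section{Introduction}

A constraint imposed on many small sets may turn, in the limit, into a new term in the energy. The best known example is the ``strange term'' of Cioranescu and Murat \cite{CioM82}, which arises from Dirichlet conditions on periodically distributed holes. The natural language for such questions is $\Gamma$-convergence, for which we refer to the monograph \cite{Dal93}.

For the Dirichlet integral the possible limits are known completely. Dal Maso and Mosco \cite{DalM87} proved that every sequence of open subsets of a bounded domain has a subsequence which produces a term $\int u^2\,d\mu$, where the Borel measure $\mu$ vanishes on sets of capacity zero. They also proved the converse, called the density theorem: every such measure occurs. An explicit construction of the holes was given in \cite{DalMa95}. For energies with growth exponent $p>1$ see \cite{DalD88}, and for varying obstacles see \cite{AttP83,DeGDL80}.

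In this article we consider the case $p=1$. The model energies are the area $\int_\Omega\sqrt{1+|\nabla u|^2}\,dx$ and the total variation $\int_\Omega|\nabla u|\,dx$. We write $\A$ for the usual extension of either one to $\BV(\Omega)$. The relaxation of a single obstacle problem was found by De Giorgi, Colombini and Piccinini \cite{DeGCP72} for sets, and by Carriero, Dal Maso, Leaci and Pascali \cite{CarDLP88} for graphs. In \cite{CarDLP89} the latter authors studied sequences of one-sided obstacles and obtained an integral representation for the limit. See also \cite{Pic84}, and \cite{FocG07} for a related periodic problem. These results lead to the question of which functionals actually occur as limits. To our knowledge it has not been answered, and no counterpart of the density theorem has been available for $p=1$.

The answer is given in terms of the \emph{De Giorgi measure}
\[
 \sigma(E)=\sup_{\lambda>0}\ \inf\Big\{\int_{\Rn}|\nabla v|+\lambda|v|\,dx\ :\ v\in W^{1,1}(\Rn),\ v\ge1\ \ \Hn\text{-a.e. on }E\Big\}.
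\]
Let $\Omega$ be a bounded Lipschitz domain and $g\in W^{1,1}(\Omega)$. Restrict $\A$ to $g+W^{1,1}_0(\Omega_h)$, where the sets $\Omega_h\subset\Omega$ are open and otherwise arbitrary. We prove in Theorem \ref{dirichlet} that the $\Gamma$-limits of such sequences are \emph{exactly} the functionals
\[
 \A(u)+\int_{\partial\Omega}|u-g|\,d\Hn+\int_\Omega\dist\big(g,[\underline u,\overline u]\big)\,d\mu,
 \qquad 0\le\mu\le\sigma .
\]
Here $\underline u$ and $\overline u$ are the approximate lower and upper limits of $u$, and $\mu$ is a Borel measure which need not be locally finite. In contrast with the case $p=2$, the limit measures do not form a cone. For instance, $\theta\Hn$ on a $C^1$ hypersurface occurs if and only if $\theta\le2$.

For constraints $u\ge\psi_h$ acting in a fixed compact subset of $\Omega$, we prove in Theorem \ref{obstacle} that the $\Gamma$-limits are exactly the functionals
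\[
 \A(u)+c+\int_\R\mu_t(\{\overline u<t\})\,dt,
\]
where $c\in[0,\infty]$ and $(\mu_t)$ is a nonincreasing, right continuous family of Borel measures with $\mu_t\le\sigma$. The obstacles may be thin or unbounded, and they need not be measurable. Theorem \ref{sets} is the corresponding result for the perimeter.

The existence of an integral representation for one-sided obstacles is due to \cite{CarDLP89}, although our proof does not rely on that paper. The new contribution is the exact description of the class of limits, and above all the construction which realizes each member of it. Measures obeying a related isoperimetric condition appear in the semicontinuity theory of Schmidt \cite{Sch23}, where the measure is given in advance.

As in \cite{DalMa95}, we place one ball in each cube of a fine grid. There the radius is determined by the mass of its own cube. For $p=1$ it may be cheaper to enclose several holes together than one by one, so we choose all the radii simultaneously. We take a minimal solution of a system of capacity inequalities, and we use strong subadditivity to compute the total capacity of the resulting set.

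We do not treat general two-sided obstacles or integrands that depend on $x$.

\section{Preliminaries}

Throughout, $n\ge2$ and $\lambda$ is a positive integer. We write $W:=W^{1,1}(\Rn)$, and $W_+$ for the cone of nonnegative functions in $W$. Maxima and minima are denoted by $\vee$ and $\wedge$, and $u_+:=u\vee0$. Measures are nonnegative Borel measures, and $\bigvee_i\nu_i$ is the least measure above all the $\nu_i$. The abbreviation \emph{q.e.} means $\Hn$-almost everywhere. A Sobolev function has Lebesgue points q.e., and we always use its precise representative.

\begin{definition}
For $v\in W$ let $\norm{v}_\lambda:=\int_{\Rn}|\nabla v|+\lambda|v|\,dx$. For an arbitrary function $\gamma:\Rn\to[-\infty,\infty]$ let
\[
 N_\lambda(\gamma):=\inf\{\norm{v}_\lambda\ :\ v\in W_+,\ v\ge\gamma\text{ q.e.}\}.
\]
For $E\subset\Rn$ let $C_\lambda(E):=N_\lambda(\chi_E)$ and $\sigma(E):=\sup_\lambda C_\lambda(E)$.
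\end{definition}

The functional $N_\lambda$ depends only on $\gamma_+$. It is monotone, subadditive and positively homogeneous, and
\begin{equation}\label{lip}
 N_\lambda(\gamma)\le N_\lambda(\gamma')+\norm{v}_\lambda\qquad\text{if }v\in W\text{ and }\gamma\le\gamma'+|v|\text{ q.e.}
\end{equation}

We use the following standard facts on the $1$-capacity; see \cite{FedZ72}, \cite[Chapters 4 and 5]{EvaG92} and \cite[Chapters 5 and 6]{BjoB11}. The set function $C_\lambda$ is an outer measure with the same null sets as $\Hn$. Functions in $W$ are quasicontinuous, and a convergent sequence in $W$ has a subsequence that converges q.e. For compact $K$, the number $C_\lambda(K)$ is the infimum of $\norm{\varphi}_\lambda$ over $\varphi\in C_c^\infty(\Rn)$ with $\varphi\ge\chi_K$. For open $U$, the space $W_0^{1,1}(U)$ consists of the functions in $W$ that vanish q.e.\ outside $U$.

We also need three elementary inequalities.

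\begin{lemma}\label{basic}
\textup{(i)} If $\lambda\le\lambda'$, then
\[
 C_\lambda(E\cup E')+C_{\lambda'}(E\cap E')\le C_\lambda(E)+C_{\lambda'}(E').
\]

\textup{(ii)} For every $\gamma$ we have $\int_0^\infty C_\lambda(\{\gamma>t\})\,dt\le N_\lambda(\gamma)$.

\textup{(iii)} Let $\gamma,\gamma'\ge0$ have supports at distance at least $d>0$, and let $L\ge2/d$ be an integer. Then $N_\lambda(\gamma)+N_\lambda(\gamma')\le N_{\lambda+L}(\gamma+\gamma')$.
\end{lemma}

\begin{proof}
Part (i) follows from $\norm{v\vee v'}_\lambda+\norm{v\wedge v'}_{\lambda'}\le\norm{v}_\lambda+\norm{v'}_{\lambda'}$ for $v,v'\in W_+$. For (ii), let $v\in W_+$ with $v\ge\gamma$ q.e. For every $\delta>0$,
\[
 \int_\delta^\infty C_\lambda(\{\gamma>t\})\,dt\le\delta\sum_{j\ge1}C_\lambda(\{v\ge j\delta\})\le\sum_{j\ge0}\norm{(v-j\delta)_+\wedge\delta}_\lambda=\norm{v}_\lambda .
\]
For (iii), separate the supports by a $1/d$-Lipschitz function $0\le\eta\le1$ and use $\norm{\eta v}_\lambda+\norm{(1-\eta)v}_\lambda\le\norm{v}_{\lambda+L}$.
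\end{proof}

By (iii), $\sigma$ is a metric outer measure, and hence a measure on the Borel sets. Its null sets are those of $\Hn$.

\begin{remark}
Our definition of $\sigma$ is one of the equivalent definitions of the De Giorgi measure. It is known that $\sigma$ is comparable to $\Hn$, and that $\sigma=2\Hn$ on Borel subsets of $C^1$ hypersurfaces; see \cite{DeGCP72,CarDLP88,SchS18}. We use these facts only for examples.
\end{remark}

Finally, functionals $F_h$ on $L^1(\Omega)$ \emph{$\Gamma$-converge} to $F$ if $F(u)\le\liminf_hF_h(u_h)$ whenever $u_h\to u$, and if each $u$ is the limit of a sequence with $\limsup_hF_h(u_h)\le F(u)$. The \emph{upper $\Gamma$-limit} at $u$ is the infimum of $\limsup_hF_h(u_h)$ over all sequences $u_h\to u$. It is a lower semicontinuous function of $u$, see \cite{Dal93}.

\section{The area functional: known results and two consequences}

Let $\Omega\subset\Rn$ be a bounded Lipschitz domain. Let $f:\Rn\to[0,\infty)$ be convex, with $\lim_{t\to\infty}f(t\xi)/t=|\xi|$ for all $\xi$. Then $f$ is $1$-Lipschitz, and for every $\theta\in(0,1)$ there is $b_\theta\ge0$ such that $f(\xi)\ge\theta|\xi|-b_\theta$. For $u\in\BV(\Omega)$ we set
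\[
 \A(u)=\A_\Omega(u):=\int_\Omega f(\nabla u)\,dx+|D^su|(\Omega).
\]
This functional is lower semicontinuous with respect to $L^1(\Omega)$, and it is continuous in the $\BV$ norm. We denote the approximate lower and upper limits of $u$ by $\underline u$ and $\overline u$. Our reference for $\BV$ functions is \cite{AmbFP00}.

Let $u\in\BV(\Omega)$ and $z\in W^{1,1}(\Omega)$. The locality of approximate gradients and the coarea formula for $u-z$ give
\begin{equation}\label{lattice}
 \A(u\vee z)+\A(u\wedge z)=\A(u)+\A(z).
\end{equation}

The next approximation result goes back to \cite{CarDLP88}; see also \cite{SchS16}. We include a proof of the form that we need.

\begin{lemma}\label{above}
Let $u\in\BV(\Omega)$.

\textup{(i)} There are $w_k\in W$ such that $w_k\ge u$ a.e.\ in $\Omega$, $w_k\to u$ in $L^1(\Omega)$ and $\A(w_k)\to\A(u)$.

\textup{(ii)} There is a nonincreasing sequence in $W$ which converges to $\overline u$ q.e.\ in $\Omega$.
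\end{lemma}

\begin{proof}
Extend $u$ to a function in $\BV(\Rn)$ with $|Du|(\partial\Omega)=0$. Put $s(u):=|D^su|(\Rn)$, and suppose that $s(u)>0$. Given $\ep>0$, we claim that there is $u'\ge u$ in $\BV(\Rn)$ with $|Du'|(\partial\Omega)=0$ and
\begin{gather*}
 \norm{u'-u}_{L^1}<\ep,\qquad \A(u')<\A(u)+\ep,\\
 |D(u'-u)|(\Rn)\le3s(u),\qquad s(u')\le\tfrac23s(u).
\end{gather*}
Take $u':=u\vee z$ with $z:=\varrho_\tau*u+\delta e^{-|x|}$, where $\varrho_\tau$ is a radial mollifier. Then $|Du'|(\partial\Omega)=0$. As $\delta,\tau\to0$, we have $z\to u$ in $L^1$, $\limsup\A(z)\le\A(u)$ and $\limsup|D(z-u)|(\Rn)\le2s(u)$. By \eqref{lattice} and lower semicontinuity, the first three inequalities hold for all small $\delta$ and $\tau$. The chain rule for $(u-z)_+=u'-z$ gives
\[
 s(u')\le|D^cu|(\{\overline u\ge z\})+\int_{J_u}\big((\overline u-z)_+-(\underline u-z)_+\big)\,d\Hn .
\]
Fix $\delta$ and let $\tau\to0$. Since $\varrho_\tau*u\to(\underline u+\overline u)/2$ q.e., dominated convergence shows that the first term tends to zero and that the second has limit at most $s(u)/2$. This proves the claim.

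Iterate the claim with $2^{-j}\ep$ in place of $\ep$, and stop if the singular part vanishes. The iterates converge in the norm of $\BV(\Rn)$ to a function $w\ge u$ with $s(w)=0$, $\norm{w-u}_{L^1}\le\ep$ and $\A(w)\le\A(u)+\ep$. This gives (i).

For (ii) we use the quasi upper semicontinuity of $\overline u$ \cite{CarDLP88,LahS17}: the restriction of $\overline u$ to the complement of an open set of arbitrarily small capacity is upper semicontinuous. Fix $w\in W$ with $w\ge u$, and put $b:=w-\overline u$. Choose open sets $U_k$ with $C_1(U_k)<2^{-k}$ such that $b$ is nonnegative and lower semicontinuous on $\Rn\setminus U_k$. On this closed set $b=\sup_i\varphi_{k,i}$, where the $\varphi_{k,i}\ge0$ are Lipschitz functions on $\Rn$ with compact support. Choose $e_k\in W$ with $\chi_{U_k}\le e_k\le1$ q.e.\ and $\norm{e_k}_1<2^{-k}$. Then $e_k\to0$ q.e., so the countably many functions $\varphi_{k,i}(1-e_k)\in W_+$ have supremum $b$ q.e. Subtracting their successive finite maxima from $w$ gives the required sequence.
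\end{proof}

The first consequence lets us return to $W$ after using compactness in $\BV$.

\begin{lemma}\label{return}
Let $K$ be compact, let $\delta>0$, and let $v_h\in W_+$ satisfy $\norm{v_h}_\lambda\to L<\infty$. There are an open ball $B\supset K$ and a subsequence converging in $L^1(B)$ to some $v\in\BV(B)$, with
\[
 m:=|Dv|(B)+\lambda\int_Bv\,dx\le L,
\]
for which the following holds. There are $w\in W$ and $w'\in W_+$ such that $w\ge v$ a.e.\ in $B$, $w'=w$ near $K$, and $\norm{w'}_\lambda\le m+\delta$.
\end{lemma}

\begin{proof}
Take $\ep>0$ with $\ep(L+1+\ep)\le\delta$. Choose $B$ and $\zeta\in C_c^\infty(B)$ such that $0\le\zeta\le1$, $\zeta=1$ near $K$ and $|\nabla\zeta|\le\ep$. Compactness and lower semicontinuity in $\BV(B)$ give $v$. Lemma \ref{above}(i), with $f(\xi)=|\xi|$, gives $w\ge v$ with $\int_B|\nabla w|+\lambda w\,dx\le m+\ep$. The function $w':=\zeta w$ satisfies $\norm{w'}_\lambda\le(1+\ep)(m+\ep)\le m+\delta$.
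\end{proof}

The second consequence will be used when we adjust the radii of the holes.

\begin{lemma}\label{radii}
Fix $x_1,\dots,x_l\in\Rn$ and let $E(r):=\bigcup_i\overline B(x_i,r_i)$. Then $C_\lambda(E(r))$ is a continuous function of $r\in[0,\infty)^l$.
\end{lemma}

\begin{proof}
Upper semicontinuity follows from the description of the capacity of compact sets by smooth functions. Let $r^h\to r$ and $C_\lambda(E(r^h))\to L$. Apply Lemma \ref{return}, with $K=E(r)$, to almost optimal functions for the sets $E(r^h)$. We get $w'\ge v\ge1$ a.e.\ on $E(r)$. Hence $w'\ge1$ at each Lebesgue point of $w'$ in a closed ball $\overline B(x_i,r_i)$ with $r_i>0$. Points are null sets, so $C_\lambda(E(r))\le L+\delta$ for every $\delta>0$.
\end{proof}

\section{Asymptotic capacity and $\Gamma$-limits}

We now measure the cost of satisfying a sequence of constraints by corrections that tend to zero in $L^1$.

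\begin{definition}
A sequence $(\gamma_h)$ of functions is \emph{stable} if $\lim_hN_\lambda(\gamma_h)$ exists in $[0,\infty]$ for every $\lambda$. Its \emph{asymptotic capacity} is then
\[
 N[\gamma_h]:=\sup_\lambda\lim_{h\to\infty}N_\lambda(\gamma_h).
\]
\end{definition}

Passing to a subsequence does not change this number. The important property is (iii) below: the asymptotic capacity is additive over layers.

\begin{lemma}\label{layer}
Let $(\gamma_h)$ be stable.

\textup{(i)} If $v_h\in W_+$, $v_h\ge\gamma_h$ q.e.\ for large $h$, and $v_h\to0$ in $L^1$, then $N[\gamma_h]\le\liminf_h\int|\nabla v_h|\,dx$.

\textup{(ii)} If $N[\gamma_h]<\infty$, there is such a sequence with $\int|\nabla v_h|\,dx\to N[\gamma_h]$.

\textup{(iii)} If $a\in W_+$ and the sequences $(\gamma_h\wedge a)$ and $(\gamma_h-a)$ are stable, then
\[
 N[\gamma_h]=N[\gamma_h\wedge a]+N[\gamma_h-a].
\]
\end{lemma}

\begin{proof}
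Part (i) is immediate. For (ii), let $\lambda_h\to\infty$ so slowly that $N_{\lambda_h}(\gamma_h)\le N[\gamma_h]+o(1)$, and take almost optimal functions.

In (iii), the inequality $\le$ follows from $\gamma_+=(\gamma\wedge a)_++(\gamma-a)_+$. For the converse we may assume that $N[\gamma_h]<\infty$. Take $v_h$ from (ii). The finite measure $|\nabla a|\,dx$ is concentrated on $\{a>0\}$, and $v_h\to0$ in measure. Therefore
\begin{equation}\label{cut}
\begin{split}
 \int|\nabla(v_h\wedge a)|+|\nabla(v_h-a)_+|\,dx&\le\int|\nabla v_h|\,dx+2\int_{\{v_h>a\}}|\nabla a|\,dx\\
 &=N[\gamma_h]+o(1).
\end{split}
\end{equation}
Now apply (i) to $v_h\wedge a$ and to $(v_h-a)_+$.
\end{proof}

\begin{definition}
Let $K$ be compact. An \emph{obstacle on $K$} is a function $\psi:\Rn\to[-\infty,\infty]$ which equals $-\infty$ outside $K$. A sequence of obstacles on $K$ is \emph{regular} if the sequences
\[
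 (\psi_h-u),\qquad(\psi_h\wedge w-u),\qquad(u\chi_{\{\psi_h>q\}})
\]
are stable for all $u,w\in W$ and $q\in\Q$. Its \emph{cost} is the functional
\[
 G(u):=N[\psi_h-u],\qquad u\in W.
\]
A sequence of sets $E_h\subset K$ is \emph{regular} if $(u\chi_{E_h})$ is stable for all $u\in W$.
\end{definition}

Here $\psi_h\wedge w-u$ means $(\psi_h\wedge w)-u$. By \eqref{lip}, the separability of $W$ and a diagonal argument, every sequence of obstacles or sets has a regular subsequence. The cost is nonincreasing, and it depends only on the values of $u$ on $K$. It is lower semicontinuous on $W$, again by \eqref{lip}.

Suppose that $(E_h)$ is regular and $g\in W$. Then the obstacles which equal $g$ on $E_h$ and $-\infty$ elsewhere form a regular sequence, and its cost is $N[(g-u)_+\chi_{E_h}]$.

For obstacles on a compact set $K\subset\Omega$, define on $L^1(\Omega)$
\begin{equation}\label{Fh}
 F_h(u):=\begin{cases}\A(u)&\text{if }u\in W^{1,1}(\Omega)\text{ and }u\ge\psi_h\text{ q.e. in }\Omega,\\ \infty&\text{otherwise.}\end{cases}
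\end{equation}
The cost determines the limit of these functionals.

\begin{theorem}\label{gamma}
Let $(\psi_h)$ be regular with cost $G$. Then $F_h$ $\Gamma$-converges to the functional which is infinite outside $\BV(\Omega)$ and is given on $\BV(\Omega)$ by
\[
 F(u)=\A(u)+\sup\{G(w)\ :\ w\in W,\ w\ge u\text{ a.e. in }\Omega\}.
\]
\end{theorem}

\begin{proof}
Let $u_h\to u$ in $L^1(\Omega)$. For the lower bound we may pass to a subsequence and assume that $F_h(u_h)$ is bounded and convergent. Then $u\in\BV(\Omega)$. Fix $w\in W$ with $w\ge u$ in $\Omega$, and let $\delta>0$ and $0<\theta<1$. Put
\[
 v_h:=(u_h-w-\delta)_+,\qquad V_h:=\{x\in\Omega:v_h(x)>0\}.
\]
Then $v_h\to0$ in $L^1(\Omega)$ and $|V_h|\to0$. Hence
\begin{align*}
 \A(u_h)-\A(u_h-v_h)&=\int_{V_h}f(\nabla w+\nabla v_h)-f(\nabla w)\,dx\\
 &\ge\theta\int_\Omega|\nabla v_h|\,dx-\int_{V_h}b_\theta+|\nabla w|+f(\nabla w)\,dx\\
 &=\theta\int_\Omega|\nabla v_h|\,dx-o(1).
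\end{align*}
Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. Then $\zeta v_h\ge\psi_h-w-\delta\zeta$ q.e., so Lemma \ref{layer}(i) gives $\liminf_h\int_\Omega|\nabla v_h|\,dx\ge G(w+\delta\zeta)$. Since $u_h-v_h\to u$, we obtain
\[
 \lim_h\A(u_h)\ge\A(u)+\theta G(w+\delta\zeta).
\]
Letting $\delta\to0$ and $\theta\to1$ proves the lower bound.

Let $F''$ be the upper $\Gamma$-limit. If $w\in W$ and $G(w)<\infty$, take $v_h$ from Lemma \ref{layer}(ii) for the sequence $(\psi_h-w)$. For large $h$ we have $F_h(w+v_h)\le\A(w)+\int|\nabla v_h|\,dx$. Thus $F''(w)\le\A(w)+G(w)$ for all $w\in W$. For $u\in\BV(\Omega)$ take $w_k$ from Lemma \ref{above}(i). Then $F''(u)\le\liminf_kF''(w_k)\le F(u)$.
\end{proof}

\begin{remark}
By Lemma \ref{above}(i), the limit is the same if in \eqref{Fh} we allow all $u\in\BV(\Omega)$ with $\overline u\ge\psi_h$ q.e.
\end{remark}

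A Lipschitz lower bound for the cost is already visible at a fixed value of $\lambda$.

\begin{lemma}\label{fixed}
Let $(\psi_h)$ be a regular sequence of obstacles on a compact set $K$, with cost $G$. Suppose that $H:W\to\R$ satisfies $H\le G$ and $H(u)\le H(u+v)+\norm{v}_\lambda$ for all $u,v\in W$. Then
\[
 H(u)\le\lim_hN_\lambda(\psi_h-u)\qquad\text{for all }u\in W.
\]
\end{lemma}

\begin{proof}
Let $L$ be the limit, and assume that it is finite. Choose $v_h\in W_+$ with $v_h\ge\psi_h-u$ q.e.\ and $\norm{v_h}_\lambda\to L$. Apply Lemma \ref{return}. Then use Theorem \ref{gamma} in the ball $B$, with $f(\xi)=|\xi|$ and the obstacles $\psi_h-u$, along a regular subsequence. This gives
\[
 L\ge m+G(u+w)=m+G(u+w')\ge m+H(u)-\norm{w'}_\lambda\ge H(u)-\delta .\qedhere
\]
\end{proof}

\section{Measures dominated by the De Giorgi measure}

Fix a compact set $K$. Let $\M_\lambda(K)$ be the set of measures $\nu$ concentrated on $K$ such that $\nu(E)\le C_\lambda(E)$ for all Borel sets $E$. Put $\M(K):=\bigcup_\lambda\M_\lambda(K)$. These measures are finite and dominated by $\sigma$. By Lemma \ref{basic}(ii),
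\begin{equation}\label{trace}
 \int|v|\,d\nu\le\norm{v}_\lambda\qquad\text{for }\nu\in\M_\lambda(K),\ v\in W.
\end{equation}

We first show that a finite measure below $\sigma$ is close to $\M(K)$. The proof adapts the telescoping argument by which one proves continuity of a capacity along increasing sequences of sets, as in \cite[Section 5]{HakN14}. The intermediate statement $m=0$ is a capacitary form of the small-volume isoperimetric condition of \cite{Sch23}.

\begin{lemma}\label{trim}
Let $\mu\le\sigma$ be a finite measure concentrated on $K$. For $\ep>0$ and $0<\theta<1$ there is a Borel set $S$ such that $\mu(\Rn\setminus S)<\ep$ and $\theta\chi_S\,\mu\in\M(K)$.
\end{lemma}

\begin{proof}
For Borel sets $E$ put $d_k(E):=C_k(E)-\mu(E)$, and let $m_k:=\inf_Ed_k(E)$. The numbers $m_k$ are finite and increase to some $m\le0$. We claim that $m=0$.

Let $\delta>0$. Choose $E_k$ with $d_k(E_k)\le m_k+2^{-k}\delta$, and set $Z_k:=E_1\cap\dots\cap E_k$. Lemma \ref{basic}(i) gives
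\[
 m_k+d_{k+1}(Z_{k+1})\le d_k(Z_k\cup E_{k+1})+d_{k+1}(Z_{k+1})\le d_k(Z_k)+d_{k+1}(E_{k+1}).
\]
By induction, $d_k(Z_k)\le m_k+(1-2^{-k})\delta$. For $Z:=\bigcap_kZ_k$ it follows that $C_k(Z)\le\mu(Z_k)+m+\delta$. Letting $k\to\infty$, we get
\[
 \mu(Z)\le\sigma(Z)\le\mu(Z)+m+\delta .
\]
Hence $m\ge-\delta$, and the claim follows.

Fix $k$ with $-m_k<(1-\theta)\ep$. Take a maximal disjoint family of Borel sets $E$ satisfying $\theta\mu(E)>C_k(E)$. It is countable, since $\mu$ is finite. Its union $Y$ satisfies
\[
 \mu(Y)+m_k\le C_k(Y)\le\theta\mu(Y),
\]
so $\mu(Y)<\ep$. By maximality, $\theta\mu(E)\le C_k(E)$ for every Borel subset $E$ of $S:=\Rn\setminus Y$.
\end{proof}

Next we produce measures from sublinear functionals. Approximating the limit from below by finite convex functionals is a familiar device for $p>1$; compare \cite{AttP83}.

\begin{lemma}\label{hb}
Let $p:W\to[0,\infty)$ be sublinear, with $p(v)\le\norm{v}_\lambda$ for all $v$ and $p(v)=0$ whenever $v\le0$ q.e.\ on $K$. For each $a\in W$ there is $\nu\in\M_\lambda(K)$ such that $\int v\,d\nu\le p(v)$ for all $v\in W$, with equality for $v=a$.
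\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives a linear functional $\ell\le p$ with $\ell(a)=p(a)$. It is continuous and positive, and it vanishes on functions that vanish on $K$. On $C_c^\infty(\Rn)$ it is therefore given by a Radon measure $\nu$ concentrated on $K$. Testing with smooth functions shows that $\nu\le C_\lambda$ on compact sets. By inner regularity, $\nu\in\M_\lambda(K)$. By \eqref{trace} and density, $\nu$ represents $\ell$ on all of $W$.
\end{proof}

\begin{definition}
The class $\I(K)$ consists of the additive functionals $I:W_+\to[0,\infty]$ which have the form $I(a)=\sup_{\nu\in\mathcal N}\int a\,d\nu$ for some nonempty set $\mathcal N\subset\M(K)$.
\end{definition}

Both sequences of holes and measures below $\sigma$ give functionals in this class.

\begin{lemma}\label{examples}
\textup{(i)} If $E_h\subset K$ is a regular sequence of sets, then $a\mapsto N[a\chi_{E_h}]$ belongs to $\I(K)$.

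\textup{(ii)} If $\mu\le\sigma$ is concentrated on $K$, then $a\mapsto\int a\,d\mu$ belongs to $\I(K)$.
\end{lemma}

\begin{proof}
(i) For $a,b\in W_+$, Lemma \ref{layer}(iii) with $\gamma_h=(a+b)\chi_{E_h}$ gives additivity. The required measures are obtained by applying Lemma \ref{hb} to $p_\lambda(v):=\lim_hN_\lambda(v\chi_{E_h})$ for each $\lambda$.

(ii) Let $\mathcal N$ consist of all $\nu\in\M(K)$ with $\int b\,d\nu\le\int b\,d\mu$ for every $b\in W_+$. Fix $a\in W_+$. The functionals
\[
 p_\lambda(u):=\inf_{v\in W_+}\Big(\norm{v}_\lambda+\int(u-v)_+\,d\mu\Big)
\]
satisfy the assumptions of Lemma \ref{hb}, and the measures given by that lemma belong to $\mathcal N$. If $\sup_\lambda p_\lambda(a)=\infty$, then $\sup_{\nu\in\mathcal N}\int a\,d\nu=\infty$ and we are done.

Otherwise there are $M<\infty$ and $v_k\in W_+$ such that
\[
 \norm{v_k}_k+\int(a-v_k)_+\,d\mu\le M\qquad\text{for all }k.
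\]
Each set $\{a>v_k\}$ is a countable union of sets of finite $\mu$-measure. The rest of $\{a>0\}$ is the union of the sets $Z_j:=\{a>1/j\}\cap\bigcap_k\{v_k\ge a\}$. Since $jv_k\ge1$ on $Z_j$, we have $\mu(Z_j)\le\sigma(Z_j)\le jM$. Thus $\{a>0\}$ is a countable union of sets of finite $\mu$-measure. By Lemma \ref{trim}, $\int a\,d\mu$ is the supremum of $\int a\,d\nu$ over $\nu\in\M(K)$ with $\nu\le\mu$.
\end{proof}

An obstacle gives one sequence of holes for each height, so we need families of measures.

\begin{definition}
A family $(\mu_t)_{t\in\R}$ of measures is \emph{admissible on $K$} if each $\mu_t$ is concentrated on $K$, $\mu_t\le\sigma$, and $\mu_t(E)=\sup_{s>t}\mu_s(E)$ for all $t$ and all Borel sets $E$.
\end{definition}

Let $u,w$ be Borel functions with values in $[-\infty,\infty]$. Then $\mu_t(\{u<t<w\})$ is the supremum of $\mu_s(\{u<r\}\cap\{w>s\})$ over $r<t<s$. It is therefore lower semicontinuous in $t$, and the integrals in $t$ below are well defined.

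For $u\in W$, the function $\chi_{\{u<t\}}$ is on $K$ an increasing limit of functions in $W_+$. Hence $\mu_t(\{u<t\})$ is determined by the integrals $\int a\,d\mu_t$, $a\in W_+$. We use this observation without further comment.

Any sequence of pairs $(\nu_i,q_i)\in\M(K)\times\Q$ \emph{generates} an admissible family, namely
\begin{equation}\label{generate}
 \mu_t:=\bigvee\{\nu_i\ :\ q_i>t\}.
\end{equation}
The supremum of the empty family is the zero measure.

\begin{lemma}\label{family}
Let $I_q\in\I(K)$, $q\in\Q$, be nonincreasing in $q$. There is a family of the form \eqref{generate} such that
\[
 \int a\,d\mu_t=\sup_{q>t}I_q(a)\qquad\text{for all }a\in W_+,\ t\in\R .
\]
\end{lemma}

\begin{proof}
The functionals $a\mapsto\int a\,d\nu$, $\nu\in\M(K)$, are continuous on the separable metric space $W_+$. By the Lindel\"of property, $I_q$ is the supremum over a countable set $\mathcal N_q\subset\M(K)$. Enumerate the pairs $(\nu,q)$ with $\nu\in\mathcal N_q$, and define $\mu_t$ by \eqref{generate}. The inequality $\ge$ is clear.

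Say that $\nu$ lies below $I_q$ if $\int a\,d\nu\le I_q(a)$ on $W_+$. Suppose that $\nu$ and $\nu'$ lie below $I_q$, and that each is a maximum of finitely many measures from $\M(K)$. For $\varphi\in C_c^\infty(\Rn)$ with $0\le\varphi\le1$, additivity gives
\[
 \int a\varphi\,d\nu+\int a(1-\varphi)\,d\nu'\le I_q(a\varphi)+I_q(a(1-\varphi))=I_q(a).
\]
Write $\nu\vee\nu'=\chi_S\nu+(1-\chi_S)\nu'$ with $S$ Borel, and let $\varphi\to\chi_S$ almost everywhere with respect to $\nu+\nu'$. It follows that $\nu\vee\nu'$ lies below $I_q$. Thus every finite maximum in \eqref{generate} lies below $I_q$, where $q>t$ is the least of the numbers $q_i$ involved. Monotone convergence gives the inequality $\le$.
\end{proof}

We can now identify the cost of an arbitrary regular sequence.

\begin{theorem}\label{represent}
Let $(\psi_h)$ be a regular sequence of obstacles on $K$ with cost $G$, and let $c:=\inf_WG$. There is an admissible family $(\mu_t)$ on $K$ such that
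\[
 G(u)=c+\int_\R\mu_t(\{u<t\})\,dt\qquad\text{for all }u\in W.
\]
It satisfies $\int a\,d\mu_t=\sup\{N[a\chi_{\{\psi_h>q\}}]:q\in\Q,\ q>t\}$ for all $a\in W_+$.
\end{theorem}

\begin{proof}
Put $I_q(a):=N[a\chi_{\{\psi_h>q\}}]$. Lemmas \ref{examples}(i) and \ref{family} give the family $(\mu_t)$. For $u\le w$ in $W$ let
\[
 \Phi(u,w):=N[\psi_h\wedge w-u].
\]
By \eqref{lip}, $\Phi$ is lower semicontinuous in $(u,w)$. Lemma \ref{layer}(iii) shows that
\begin{equation}\label{cocycle}
 G(u)=\Phi(u,w)+G(w),\qquad\Phi(u,w)=\Phi(u,z)+\Phi(z,w)
\end{equation}
whenever $u\le z\le w$. We claim that
\begin{equation}\label{phi}
 \Phi(u,w)=\int_\R\mu_t(\{u<t<w\})\,dt .
\end{equation}

Let $k$ be a positive integer. For $|i|\le k^2$ put $t_i:=i/k$ and $u_i:=(u\vee t_i)\wedge w\in W$. For $-k^2\le i<k^2$ put
\[
 a_i:=u_{i+1}-u_i=\int_{t_i}^{t_{i+1}}\chi_{\{u<t<w\}}\,dt .
\]
Where $a_i>0$ we have $t_i\le u_i<u_{i+1}\le t_{i+1}$. Therefore
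\[
 a_i\chi_{\{\psi_h>t_{i+1}\}}\le(\psi_h\wedge u_{i+1}-u_i)_+\le a_i\chi_{\{\psi_h>t_i\}},
\]
and so
\[
 \int a_i\,d\mu_{t_{i+1}}\le I_{t_{i+1}}(a_i)\le\Phi(u_i,u_{i+1})\le I_{t_i}(a_i)\le\int a_i\,d\mu_{t_i-1/k}.
\]
Each $\mu_s$ is an increasing limit of finite measures, so Tonelli's theorem applies. Summing over $i$ and using \eqref{cocycle}, we obtain
\[
 \int_{-k}^k\mu_{t+1/k}(\{u<t<w\})\,dt\le\Phi(u_{-k^2},u_{k^2})\le\int_\R\mu_{t-2/k}(\{u<t<w\})\,dt .
\]
The middle term is at most $\Phi(u,w)$. Letting $k\to\infty$ on the left gives the inequality $\ge$ in \eqref{phi}.

As $k\to\infty$, we have $u_{-k^2}\to u$ and $u_{k^2}\to w$ in $W$. By lower semicontinuity,
\[
 \Phi(u,w)\le\int_\R\mu_{t-\ep}(\{u<t<w\})\,dt\qquad\text{for every }\ep>0.
\]
Apply this with $(u+\ep)\wedge w$ in place of $u$, and change variables. The result is
\[
 \Phi((u+\ep)\wedge w,w)\le\int_\R\mu_t(\{u<t<w-\ep\})\,dt .
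\]
Since $(u+\ep)\wedge w\to u$ in $W$ as $\ep\to0$, lower semicontinuity completes the proof of \eqref{phi}.

As $G$ is nonincreasing, there is a nondecreasing sequence $w_k\ge u$ in $W$ such that $G(w_k)\to c$ and $w_k\ge k$ on $K$. The theorem follows from \eqref{cocycle} and \eqref{phi} with $w=w_k$, by monotone convergence.
\end{proof}

\section{Construction of the obstacles}

In this section we realize every generated family by unions of balls. We start with a single measure $\nu\in\M_\lambda(K)$.

Partition $\Rn$ into half-open cubes of side $1/h$, and let $\cQ_h$ be the finite set of those cubes which meet $K$. Let $x_Q$ be the centre of $Q$. For radii $r=(r_Q)\in[0,\sqrt n/h]^{\cQ_h}$ and a subfamily $\cR\subset\cQ_h$, put
\[
 E(\cR,r):=\bigcup_{Q\in\cR}\overline B(x_Q,r_Q),\qquad\nu(\cR):=\sum_{Q\in\cR}\nu(Q).
\]
We call $r$ \emph{sufficient} for $\nu$ if
\begin{equation}\label{hall}
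 C_{\lambda+1}(E(\cR,r))\ge\nu(\cR)\qquad\text{for every }\cR\subset\cQ_h .
\end{equation}
We call $r$ \emph{exact} for $\nu$ if, in addition, equality holds for $\cR=\cQ_h$. The radii $r_Q=\sqrt n/h$ are sufficient, because then each ball contains its cube.

Sufficient radii can be decreased to exact ones. The argument with tight families is taken from the theory of submodular functions \cite{Edm70}.

\begin{lemma}\label{exact}
If $r'$ is sufficient for $\nu$, there is $r\le r'$ which is exact for $\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{radii}, the sufficient vectors $r\le r'$ form a compact set. Choose one that minimizes $\sum_Qr_Q$. Call $\cR$ \emph{tight} if equality holds in \eqref{hall}.

Every cube $Q$ belongs to a tight family. Indeed, if $r_Q=0$, then $\{Q\}$ is tight, since a point has capacity zero. If $r_Q>0$ and $Q$ belonged to no tight family, then Lemma \ref{radii} would allow us to decrease $r_Q$.

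Let $\cR$ and $\cR'$ be tight. Since $E(\cR\cap\cR',r)\subset E(\cR,r)\cap E(\cR',r)$, Lemma \ref{basic}(i) and \eqref{hall} give
\[
 C_{\lambda+1}(E(\cR\cup\cR',r))\le\nu(\cR)+\nu(\cR')-\nu(\cR\cap\cR')=\nu(\cR\cup\cR').
\]
So $\cR\cup\cR'$ is tight. It follows that $\cQ_h$ is tight.
\end{proof}

Exact radii produce the measure $\nu$ in the limit. Here it matters that \eqref{hall} involves $\lambda+1$ rather than $\lambda$.

\begin{lemma}\label{balls}
Let $\nu\in\M_\lambda(K)$. For each $h$ let $r^h$ be exact for $\nu$, and put $E_h:=E(\cQ_h,r^h)$. Along every regular subsequence,
\[
 N[a\chi_{E_h}]=\int a\,d\nu\qquad\text{for all }a\in W_+ .
\]
\end{lemma}

\begin{proof}
Write $p_k(a):=\lim_hN_k(a\chi_{E_h})$ and $I:=\sup_kp_k$. Let $a\in C_c^\infty(\Rn)$ be nonnegative, and let $a_Q$ be its minimum on $\overline B(x_Q,\sqrt n/h)$. Use Lemma \ref{basic}(ii), and then \eqref{hall} for the families $\{Q:a_Q>t\}$. This gives
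\[
 N_{\lambda+1}(a\chi_{E_h})\ge\int_0^\infty C_{\lambda+1}(E_h\cap\{a>t\})\,dt\ge\sum_{Q\in\cQ_h}a_Q\,\nu(Q).
\]
Hence $p_{\lambda+1}(a)\ge\int a\,d\nu$. Both sides are continuous in $a$, so
\begin{equation}\label{lower}
 I(a)\ge\int a\,d\nu\qquad\text{for all }a\in W_+ .
\end{equation}

Choose $\zeta\in C_c^\infty(\Rn)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$ and on all the sets $E_h$. Then $p_k(\zeta)=\lim_hC_k(E_h)$, and exactness gives $p_{\lambda+1}(\zeta)=\nu(K)$. Consider the obstacles which equal $0$ on $E_h$ and $-\infty$ elsewhere. By \eqref{lower} and \eqref{trace}, Lemma \ref{fixed} applies to them with $H(u)=\int(-u)_+\,d\nu$. Taking $u=-\zeta$, we get
\[
 p_\lambda(\zeta)\ge\nu(K)=p_{\lambda+1}(\zeta).
\]
The function $k\mapsto C_k(E_h)$ is an infimum of affine functions, so $k\mapsto p_k(\zeta)$ is concave. Consequently $p_k(\zeta)\le\nu(K)$ for all $k\ge\lambda+1$. That is, $I(\zeta)\le\int\zeta\,d\nu$.

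Let $a\in W_+$ with $a\le1$. Since $I$ is additive,
\[
 I(a\zeta)+I((1-a)\zeta)\le\int a\zeta\,d\nu+\int(1-a)\zeta\,d\nu .
\]
Together with \eqref{lower}, this gives $I(a)=I(a\zeta)=\int a\,d\nu$. By homogeneity the same holds for bounded $a$. For general $a\in W_+$, lower semicontinuity gives $I(a)\le\liminf_kI(a\wedge k)\le\int a\,d\nu$.
\end{proof}

We call an obstacle \emph{elementary} if it takes finitely many values, all in $[-\infty,\infty)$, and each set $\{\psi>t\}$ is a finite union of closed balls. Balls of radius zero are null sets and may be discarded.

\begin{theorem}\label{density}
Let $(\mu_t)$ be generated by pairs $(\nu_i,q_i)\in\M(K)\times\Q$, and let $K'$ be a compact neighbourhood of $K$. There is a regular sequence of elementary obstacles on $K'$, with finite values among the numbers $q_i$, whose cost is
\[
 H(u):=\int_\R\mu_t(\{u<t\})\,dt .
\]
\end{theorem}

\begin{proof}
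We first approximate the family from below. Let $\rho_j:=\nu_1\vee\dots\vee\nu_j$ and $\theta_j:=1-2^{-j}$. The measure $\rho_j$ is finite and $\rho_j\le\sigma$. Lemma \ref{trim} gives Borel sets $S_j'$ and integers $\lambda_j$ such that
\[
 \rho_j(\Rn\setminus S_j')<2^{-j},\qquad\theta_j\chi_{S'_j}\,\rho_j\in\M_{\lambda_j}(K).
\]
Put $S_j:=\bigcap_{i\ge j}S_i'$ and
\[
 \mu_t^j:=\theta_j\chi_{S_j}\bigvee\{\nu_i\ :\ i\le j,\ q_i>t\},\qquad H_j(u):=\int_\R\mu^j_t(\{u<t\})\,dt .
\]
The sets $S_j$ increase, and $\rho_k(\Rn\setminus S_j)\le2^{1-j}$ for $j\ge k$. Hence $\mu_t^j$ increases to $\mu_t$, and $H_j$ increases to $H$. For fixed $j$, all the measures $\mu_t^j$ lie below one measure in $\M_{\lambda_j}(K)$, and they vanish for large $t$. By \eqref{trace}, $H_j$ is finite and
\begin{equation}\label{Hlip}
 H_j(u)\le H_j(u+v)+\norm{v}_{\lambda_j}\qquad\text{for }u,v\in W.
\end{equation}

Next we realize $H_j$ for fixed $j$. Let $t_1<\dots<t_l$ be the distinct values among $q_1,\dots,q_j$, and let $t_0:=-\infty$. Then $\mu_t^j=0$ for $t\ge t_l$, and $\mu^j_t=\kappa_i$ for $t_{i-1}\le t<t_i$, where $\kappa_1\ge\dots\ge\kappa_l$ belong to $\M_{\lambda_j}(K)$. Radii which are exact for $\kappa_i$ are sufficient for $\kappa_{i+1}$. Repeated use of Lemma \ref{exact}, with $\lambda=\lambda_j$, therefore gives nested unions of balls
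\[
 E_h^1\supset\dots\supset E_h^l
\]
whose radii are exact for $\kappa_1,\dots,\kappa_l$, respectively. For large $h$ they lie in $K'$. Let $\psi_h^j(x)$ be the largest $t_i$ with $x\in E_h^i$, and let $\psi_h^j=-\infty$ outside $E_h^1$. Pass to a regular subsequence in $h$. We have $\{\psi_h^j>q\}=E_h^i$ for $t_{i-1}\le q<t_i$, and this set is empty for $q\ge t_l$. The cost vanishes at any $w\in W$ with $w\ge t_l$ on $K'$. By Theorem \ref{represent} and Lemma \ref{balls}, the cost is $H_j$.

Finally we take a diagonal sequence. Put $P_\lambda^j(u):=\lim_hN_\lambda(\psi_h^j-u)$. The definition of the cost, and Lemma \ref{fixed} with \eqref{Hlip}, give
\begin{equation}\label{squeeze}
 P^j_\lambda\le H_j\le H\quad\text{for all }\lambda,\qquad H_i\le P^j_{\lambda_i}\quad\text{for }i\le j .
\end{equation}
Let $(u_k)$ be dense in $W$. Choose $h(j)$ so that $\psi_j:=\psi^j_{h(j)}$ is an obstacle on $K'$ and
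\[
 |N_\lambda(\psi_j-u_k)-P^j_\lambda(u_k)|<1/j\qquad\text{for }\lambda,k\le j.
\]
By \eqref{lip}, $N_\lambda(\psi_j-u)-P_\lambda^j(u)\to0$ for all $u\in W$ and all $\lambda$. Let $G$ be the cost of a regular subsequence of $(\psi_j)$. Then \eqref{squeeze} gives $H_i\le G\le H$ for every $i$, so $G=H$.
\end{proof}

\section{Obstacle problems and Dirichlet problems}

We now prove the characterizations. Recall that $\Omega\subset\Rn$, $n\ge2$, is a bounded Lipschitz domain, and that $f\ge0$ is convex with $f(t\xi)/t\to|\xi|$ as $t\to\infty$. All limit functionals are understood to be infinite on $L^1(\Omega)\setminus\BV(\Omega)$.

\begin{theorem}\label{obstacle}
\textup{(i)} Let $(\psi_h)$ be any sequence of obstacles on a compact set $K\subset\Omega$. A subsequence of the functionals \eqref{Fh} $\Gamma$-converges in $L^1(\Omega)$ to
\begin{equation}\label{limit}
 F(u)=\A(u)+c+\int_\R\mu_t(\{\overline u<t\})\,dt,
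\end{equation}
where $c\in[0,\infty]$ and $(\mu_t)$ is admissible on $K$.

\textup{(ii)} Conversely, let $c\in[0,\infty]$ and let $(\mu_t)$ be admissible on a compact set $K\subset\Omega$. Then \eqref{limit} is the $\Gamma$-limit of the functionals \eqref{Fh} for a sequence of elementary obstacles on a compact subset of $\Omega$.
\end{theorem}

\begin{proof}
Let $u\in\BV(\Omega)$. If $w\in W$ and $w\ge u$ a.e.\ in $\Omega$, then $w\ge\overline u$ q.e.\ in $\Omega$. By Lemma \ref{above}(ii) and monotone convergence, every admissible family on $K$ thus satisfies
\begin{equation}\label{envelope}
 \sup_{w\in W,\ w\ge u}\ \int_\R\mu_t(\{w<t\})\,dt=\int_\R\mu_t(\{\overline u<t\})\,dt .
\end{equation}
Part (i) follows by applying Theorems \ref{gamma} and \ref{represent} to a regular subsequence.

For (ii), let $H(w):=\int_\R\mu_t(\{w<t\})\,dt$. By Theorem \ref{gamma} and \eqref{envelope}, it suffices to find elementary obstacles with cost $c+H$. By Lemma \ref{examples}(ii), we may apply Lemma \ref{family} to $I_q(a):=\int a\,d\mu_q$. We get a generated family with the same integrals on $W_+$ as $(\mu_t)$, and hence with the same functional $H$. Theorem \ref{density} gives elementary obstacles $\psi_h$ with cost $H$ on a compact set $K'\subset\Omega$.

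It remains to add the constant. Take closed balls $B_h\subset\Omega\setminus K'$ which decrease to a point, and put $T_h:=\min\{c,h\}/\Hn(\partial B_h)$. The coarea formula and the isoperimetric inequality, together with radial test functions, give
\[
 \Hn(\partial B_h)\le C_\lambda(B_h)\le\Hn(\partial B_h)+\lambda|B_h|.
\]
So $T_hC_\lambda(B_h)\to c$. Also $N_\lambda(|w|\chi_{B_h})\to0$ for bounded $w\in W$, and by \eqref{lip} for all $w\in W$. Thus $N_\lambda((T_h-w)\chi_{B_h})\to c$ for all $w$ and $\lambda$. Redefine $\psi_h:=T_h$ on $B_h$ and pass to a regular subsequence. By subadditivity and Lemma \ref{basic}(iii), the new cost is $c+H$.
\end{proof}

In the Dirichlet problem the holes are allowed to reach the boundary. Fix $g\in W^{1,1}(\Omega)$. For open sets $\Omega_h\subset\Omega$ define on $L^1(\Omega)$
\[
 J_h(u):=\begin{cases}\A(u)&\text{if }u-g\in W_0^{1,1}(\Omega_h),\\ \infty&\text{otherwise.}\end{cases}
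\]
Functions in $W^{1,1}_0(\Omega_h)$ are extended by zero. For a measure $\mu\le\sigma$ on $\Omega$ and $u\in\BV(\Omega)$ let
\[
 J^\mu(u):=\A(u)+\int_{\partial\Omega}|u-g|\,d\Hn+\int_\Omega\dist\big(g(x),[\underline u(x),\overline u(x)]\big)\,d\mu(x),
\]
where the boundary values are traces.

\begin{theorem}\label{dirichlet}
\textup{(i)} For every sequence of open sets $\Omega_h\subset\Omega$ there are a subsequence and a Borel measure $\mu\le\sigma$ on $\Omega$ such that $J_h$ $\Gamma$-converges to $J^\mu$ in $L^1(\Omega)$.

\textup{(ii)} For every Borel measure $\mu\le\sigma$ on $\Omega$ there are finite unions $E_h$ of closed balls such that, with $\Omega_h=\Omega\setminus E_h$, the functionals $J_h$ $\Gamma$-converge to $J^\mu$.

The subsequence and the measure in \textup{(i)}, and the balls in \textup{(ii)}, can be chosen independently of $f$ and $g$.
\end{theorem}

\begin{proof}
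We reduce both parts to the following situation. The sets $E_h$ lie in a compact set $K'\supset\overline\Omega$ and form a regular sequence, $\Omega_h=\Omega\setminus E_h$, and
\begin{equation}\label{holes}
 N[a\chi_{E_h}]=\int a\,d\mu\qquad\text{for all }a\in W_+,
\end{equation}
where $\mu\le\sigma$ is concentrated on $\overline\Omega$.

Lemma \ref{family}, applied to a constant family, represents each $I\in\I(\overline\Omega)$ by a measure $\bigvee_i\nu_i$ with $\nu_i\in\M(\overline\Omega)$. In case (i), take a regular subsequence of $E_h:=\Omega\setminus\Omega_h$ and use Lemma \ref{examples}(i). In case (ii), extend $\mu$ by zero and use Lemma \ref{examples}(ii) to find the measures $\nu_i$. Then apply Theorem \ref{density} to the pairs $(\nu_i,0)$. The resulting obstacles equal $0$ on finite unions of balls $E_h$ and $-\infty$ elsewhere. Their cost at $-a$ is $\int a\,d\mu$, which is \eqref{holes}.

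We show that \eqref{holes} implies the $\Gamma$-convergence of $J_h$ to $J^\mu$, with $\mu$ restricted to $\Omega$. Extend $g$ to a function in $W$, fix an open ball $B\supset K'$, and extend all functions on $\Omega$ by $g$. For $u\in\BV(\Omega)$ we then have
\begin{equation}\label{bigball}
 \A_B(u)=\A_\Omega(u)+\int_{\partial\Omega}|u-g|\,d\Hn+\int_{B\setminus\Omega}f(\nabla g)\,dx .
\end{equation}
Note also that $\dist(g,[\underline u,\overline u])=(g-\overline u)_++(\underline u-g)_+$.

Let $u_h\to u$ in $L^1(\Omega)$. We may assume that $J_h(u_h)$ is bounded and convergent, so that $u\in\BV(\Omega)$. We have $u_h\wedge g=g$ q.e.\ on $E_h$. The obstacles equal to $g$ on $E_h$ and $-\infty$ elsewhere have cost $\int(g-w)_+\,d\mu$. Theorem \ref{gamma} in $B$ and Lemma \ref{above}(ii) give
\[
 \liminf_h\A_B(u_h\wedge g)\ge\A_B(u\wedge g)+\int_\Omega(g-\overline u)_+\,d\mu .
\]
The same argument for $-u_h$, $-g$ and the integrand $f(-\xi)$ gives
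\[
 \liminf_h\A_B(u_h\vee g)\ge\A_B(u\vee g)+\int_\Omega(\underline u-g)_+\,d\mu .
\]
Add these inequalities and use \eqref{lattice} and \eqref{bigball}. We obtain $\lim_hJ_h(u_h)\ge J^\mu(u)$.

Let $J''$ be the upper $\Gamma$-limit. First take $y\in W$ with $y=g$ a.e.\ outside $\Omega$. The complement of $\Omega$ has positive lower density at each of its points, so $y=g$ q.e.\ outside $\Omega$. We claim that
\begin{equation}\label{sobolev}
 J''(y)\le\A_\Omega(y)+\int_\Omega|y-g|\,d\mu .
\end{equation}
Put $a:=|y-g|$, and assume that $\int a\,d\mu<\infty$. Take $v_h$ from Lemma \ref{layer}(ii) for $(a\chi_{E_h})$, and set
\[
 y_h:=y-\big(v_h\wedge(y-g)_+\big)+\big(v_h\wedge(g-y)_+\big).
\]
For large $h$ we have $y_h=g$ q.e.\ outside $\Omega_h$, so $y_h-g\in W_0^{1,1}(\Omega_h)$. Moreover $|y_h-y|=v_h\wedge a$. Hence $y_h\to y$ in $L^1$, and \eqref{cut} and \eqref{holes} give
\[
 \A_\Omega(y_h)\le\A_\Omega(y)+\int|\nabla(v_h\wedge a)|\,dx\le\A_\Omega(y)+\int_\Omega a\,d\mu+o(1).
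\]
This proves \eqref{sobolev}.

Now let $u\in\BV(\Omega)$. Apply Lemma \ref{above}(i) in $B$ to $u$, and to $-u$ with the integrand $f(-\xi)$. We get $z_k,w_k\in W$ with $z_k\le u\le w_k$ in $B$, both converging to $u$ in $L^1(B)$, such that $\A_B(z_k)$ and $\A_B(w_k)$ tend to $\A_B(u)$. By \eqref{lattice} and lower semicontinuity,
\[
 \A_B(w_k\wedge g)\to\A_B(u\wedge g),\qquad\A_B(z_k\vee g)\to\A_B(u\vee g).
\]
Let $y_k:=(z_k\vee g)\wedge w_k$ in $B$. It equals $g$ a.e.\ in $B\setminus\Omega$, and we extend it by $g$. We have $y_k\to u$ in $L^1$, and in $B$ we have $y_k\wedge g=w_k\wedge g$ and $y_k\vee g=z_k\vee g$. So \eqref{lattice} gives $\A_B(y_k)\to\A_B(u)$. Furthermore
\[
 |y_k-g|=(g-w_k)_++(z_k-g)_+\le\dist(g,[\underline u,\overline u])\qquad\text{q.e. in }\Omega .
\]
By \eqref{sobolev} and \eqref{bigball}, $J''(u)\le\liminf_kJ''(y_k)\le J^\mu(u)$.
\end{proof}

\begin{remark}
The values $J^\mu(g+\varphi)$, $\varphi\in C_c^\infty(\Omega)$, determine the integrals $\int|\varphi|\,d\mu$. So if $\mu$ is a Radon measure on $\Omega$ that vanishes on $\Hn$-null sets, the formula for $J^\mu$ defines a limit of Dirichlet problems if and only if $\mu\le\sigma$. For $\mu=\theta\Hn$ on a $C^1$ hypersurface this means $\theta\le2$. On the other hand, there is no restriction on a measure that vanishes on all sets of finite $\Hn$-measure.
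\end{remark}

We end with obstacles for sets of finite perimeter, which is the setting of \cite{DeGCP72}. Let $U^0$ denote the set of points where $U$ has density zero. For a set $E_h\subset\Omega$ and measurable $U\subset\Omega$, let $P_h(U)$ be the perimeter $P(U,\Omega)$ if $\Hn(E_h\cap U^0)=0$, and let $P_h(U)=\infty$ otherwise. Convergence of sets means convergence of their characteristic functions in $L^1(\Omega)$.

\begin{theorem}\label{sets}
If the sets $E_h$ lie in a fixed compact subset of $\Omega$, then a subsequence of $(P_h)$ $\Gamma$-converges to
\[
 P(U,\Omega)+\mu(U^0),
\]
where $\mu\le\sigma$ is concentrated on a compact subset of $\Omega$. Every such measure occurs, with $E_h$ a finite union of closed balls.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{dirichlet}, it is enough to identify the limit when \eqref{holes} holds. Take $f(\xi)=|\xi|$ and the obstacles which equal $1$ on $E_h$ and $-\infty$ elsewhere. Their cost is $\int(1-w)_+\,d\mu$. By Theorem \ref{gamma} and Lemma \ref{above}(ii), the $\Gamma$-limit of $F_h$ at $\chi_U$ is $P(U,\Omega)+\mu(U^0)$. The lower bound for $P_h$ follows from the remark after Theorem \ref{gamma}.

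For the upper bound, assume that this value is finite. Let $u_h\to\chi_U$ be a sequence along which $F_h(u_h)$ converges to it, and let $0<\delta<1/2$. By the coarea formula there are $t_h\in(\delta,1-\delta)$ such that the sets $U_h:=\{u_h>t_h\}$ satisfy
\[
 (1-2\delta)P(U_h,\Omega)\le\int_\Omega|\nabla u_h|\,dx .
\]
These sets converge to $U$. For large $h$, q.e.\ point of $E_h$ is a Lebesgue point of $u_h$ with value at least $1$, and $U_h$ has density one there. Thus $P_h(U_h)=P(U_h,\Omega)$. Since $\delta$ is arbitrary, the upper bound follows.
\end{proof}

\end{document}
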